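\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{A microwave-plugged magnetic quadrupole trap for rubidium Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a magnetic quadrupole trap can be plugged by one spatially uniform, circularly polarized microwave field. No laser is focused and nothing has to be centered on the field zero. Within the rotating-wave approximation, we prove that the dressed potential is convex, with one harmonic minimum and exactly one spin-flip hole, the fewest that topology permits. The height of the hole and the trapping frequencies are obtained in closed form, with or without gravity. At every energy below the hole, the Majorana loss rate of an atom is proved to be exponentially small in the semiclassical limit. For $^{87}$Rb at 200 G/cm, a field of 0.41 G lifts the hole by 24 $\mu$K and gives frequencies of 107, 107 and 307 Hz. At equal gradient and hole height, the low-temperature phase space density can be 1.9 times that of a time-orbiting potential trap.
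\end{abstract}

\maketitle

The magnetic quadrupole trap has served Bose-Einstein condensate (BEC) experiments from the beginning \cite{Anderson,Davis}. It is large and tight, but atoms escape by Majorana spin flips through a ``hole'' at its bottom, where the Zeeman levels are degenerate. The usual remedies are the time-orbiting potential (TOP) \cite{Petrich}, conversion to an Ioffe trap \cite{Esslinger}, transfer into a dipole beam \cite{Lin}, and the optically-plugged quadrupole (OPQ) trap \cite{Davis,Naik,Heo,Dubessy,Kim}. With the last of these, Zhang \emph{et al.} \cite{Zhang} condensed $1.2\times10^5$ rubidium atoms using a 5 W beam at 532 nm. An optical plug has three limitations. First, its focus must be held on the field zero \cite{Naik}. Second, the centered plug of Ref.~\cite{Zhang} creates two wells, and the merging of the two condensates prevented a quantitative account of their expansion. A single well is obtained by a controlled displacement of the beam \cite{Heo}. Third, the size of the plug is set by the beam waist and does not follow the shrinking cloud. Uniform fields avoid the centering, but the TOP potential exists only as a time average, and the radio frequency (RF) dressed quadrupole \cite{Morizot,Perrin} is a shell in which gravity keeps the atoms away from the holes.

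In this paper, we show that a uniform microwave field near the hyperfine resonance gives a static plug with none of these limitations. We call the result a microwave-plugged quadrupole (MPQ) trap. We solve for its minimum and its hole, bound the spin-flip loss, and then discuss the phase space density (PSD), condensate fraction and anisotropic expansion. The transition that we use is that of the microwave trap of Refs.~\cite{Agosta,Spreeuw}, where the force came from the gradient of the microwave intensity. It is also known from molecular magnets that an anisotropy splits the zero-field degeneracy of a spin into isolated crossings \cite{Garg,Bruno}. To our knowledge, neither has been used to plug a quadrupole trap. This work is theoretical, and all numbers for the MPQ trap are evaluations of the formulas below.

We consider an alkali atom of mass $M$, with upper hyperfine level $F\ge3/2$ and lower level $F-1$. Their Land\'e factors are $\pm g_F$, with $g_F=1/F$. The static field is $\bm B=B'(x,y,-2z)$, with $z$ pointing upward, and we label positions by
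\begin{equation}
\bm b=g_F\mu_B\bm B=\beta\,(x,y,-2z).
\end{equation}
The gravitational energy is then $-\gamma b_z$, where $\gamma=Mg/2\beta$. We assume $0\le\gamma<F$, so that the gradient supports the atom. A uniform field of amplitude $B_1$ rotates about $z$ at a frequency $\omega$ near the hyperfine frequency $\omega_{\rm hf}$ and drives the $\sigma^+$ transitions. In the rotating-wave approximation and the linear Zeeman regime, the potential energy is the matrix
\begin{equation}
\mathsf h(\bm b)=
\begin{pmatrix}\bm b\cdot\bm F& wC\\ wC^\dagger&\Delta-\bm b\cdot\bm F'\end{pmatrix}-\gamma b_z .
\label{model}
\end{equation}
Here $\bm F$ and $\bm F'$ are the spin matrices of the two levels, $\Delta=\hbar(\omega-\omega_{\rm hf})$, $w=\mu_BB_1\sqrt{1-1/(2F)}$, and
\begin{equation}
\begin{gathered}
C|F-1,m\rangle=c_m|F,m+1\rangle,\\
c_m^2=\frac{(F+m)(F+m+1)}{2F(2F-1)}.
\end{gathered}
\label{cm}
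\end{equation}
All $4F$ sublevels are retained, and no expansion in $w$ is made.

The trapping potential $U(\bm b)$ is the largest eigenvalue of $\mathsf h$, and a hole is a point where this eigenvalue is degenerate. As the maximum over unit spinors $\chi$ of the affine functions $\chi^\dagger\mathsf h(\bm b)\chi$, $U$ is convex. Choosing the stretched state along $\bm b$ gives $U\ge F|\bm b|-\gamma b_z$. The difference between the two sides tends to zero for $|\bm b|\gg w,\Delta$. A hot cloud in $|F,m_F=F\rangle$ therefore sees an ordinary quadrupole trap.

To state the results, let $n=2F-1$ and
\begin{equation}
p=\frac{F-1+\gamma}{n},\quad s=\sqrt{p(1-p)},\quad \tau=\sqrt{\frac{p}{1-p}} .
\end{equation}
Choose the detuning in the window
\begin{equation}
0<\Delta<2w\sqrt{\frac{n+2}{n(n+1)}},
\label{window}
\end{equation}
which is $0<\Delta<\sqrt{5/3}\,w$ for $^{87}$Rb. We prove three statements.

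(i) There is exactly one hole. It lies on the axis above the field zero, at $b_z=-E_h/F$, where
\begin{equation}
E_h=\frac F2\left(\Delta+\sqrt{\Delta^2+2w^2/F}\right).
\label{Eh}
\end{equation}

(ii) $U$ has exactly one minimum. It lies on the axis at $b_z=b_0=[\Delta+w(\tau-1/\tau)]/n$ and has the value $U_0=(1-p)\Delta+2sw$. The hole is higher by
\begin{equation}
D=(1+\gamma/F)E_h-U_0>0 .
\label{D}
\end{equation}
The trapping frequencies obey $M\omega_\perp^2=\beta^2\kappa_\perp$ and $M\omega_z^2=4\beta^2\kappa_z$, with the positive curvatures
\begin{align}
\kappa_z&=2n^2s^3/w,\label{kz}\\
\kappa_\perp&=\frac{sw\,[F\tau^2+(F-1)(\tau^{-2}-2)]-\gamma b_0}{w^2/F+(n-1)b_0^2-\Delta b_0}.
\label{kp}
\end{align}

(iii) Let $\omega_0=\beta/\sqrt{Mw}$ and $\varepsilon=\hbar\omega_0/w\le1$, and fix any $E_1$ between $U_0$ and $U_0+D$. Prepare an atom in the top level, in a coherent wave packet of classical energy at most $E_1$. The probability that it has left the top level or the trap at time $t$ satisfies
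\begin{equation}
P_{\rm loss}(t)\le K\left(\varepsilon+\omega_0t\,\varepsilon^{-3}e^{-c/\varepsilon}\right).
\label{loss}
\end{equation}
The constants $K,c>0$ depend only on $F$, $\gamma$, $\Delta/w$ and $E_1/w$. The packets and $P_{\rm loss}$ are defined in the proof.

We begin by excluding holes off the axis. Represent $|j,m\rangle$ by the monomial $\binom{2j}{j+m}^{1/2}u^{j+m}v^{j-m}$, so that rotations act by unitary substitutions of $(u,v)$. By Eq.~(\ref{cm}), $C$ is multiplication by $u^2$. A rotation about $z$ multiplies $C$ by a phase, which can be absorbed in the lower level. The spectrum is thus axially symmetric, and we may take $\bm b$ in the $xz$ plane, at a polar angle $0<\theta<\pi$.

Now quantize along $\bm b$. Both Zeeman blocks become diagonal, and with a suitable sign of $v$, $C$ becomes multiplication by
\begin{equation}
\left(u\cos\tfrac\theta2+v\sin\tfrac\theta2\right)^2 .
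\end{equation}
All three coefficients of this quadratic are positive. Each lower state $m$ is therefore coupled to the upper states $m-1$, $m$ and $m+1$ by strictly positive elements. These couplings connect all $4F$ states, and there are no other off-diagonal elements. After adding a multiple of the identity, $\mathsf h$ is an irreducible matrix with nonnegative entries. By the Perron-Frobenius theorem its largest eigenvalue is simple, so there is no hole off the axis.

On the axis, we quantize along $z$ and omit the common term $-\gamma b_z$. The states $|F,-F\rangle$ and $|F,1-F\rangle$ are uncoupled, with energies $-Fb_z$ and $-(F-1)b_z$. The others form the pairs $\{|F,m+1\rangle,|F-1,m\rangle\}$, which we label by $k=2m+1=2-n,4-n,\dots,n$. Their energies are
\begin{equation}
\frac{b_z+\Delta}{2}\pm R_k,\qquad
R_k^2=\frac{(kb_z-\Delta)^2}{4}+w^2c_m^2 .
\label{axis}
\end{equation}
Since $4c_m^2=(n+k)(n+k+2)/[n(n+1)]$, we have for $k<n$
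\begin{equation}
\frac{4(R_n^2-R_k^2)}{n-k}=(n+k)b_z^2-2\Delta b_z+\frac{3n+k+2}{n(n+1)}w^2 .
\end{equation}
The right side is positive for all $b_z$ if $n(n+1)\Delta^2<(n+k)(3n+k+2)w^2$. The most restrictive case is $k=2-n$, and it is guaranteed by Eq.~(\ref{window}). Hence $E_+=(b_z+\Delta)/2+R_n$ lies strictly above every other energy in Eq.~(\ref{axis}).

It remains to compare $E_+$ with the uncoupled states. An upper eigenvalue exceeds the diagonal entries of its block, so $E_+>Fb_z$. Thus $E_+$ is above both uncoupled states for $b_z\ge0$. For $b_z<0$ the higher of the two is $-Fb_z$. The slope of $E_++Fb_z$ lies between $1$ and $2F$, so this function has exactly one zero, and that zero is the only hole. Inserting $b_z=-E_h/F$ into
\begin{equation}
(E_h-Fb_z)\,[E_h-\Delta+(F-1)b_z]=w^2
\end{equation}
gives $2E_h(E_h/F-\Delta)=w^2$. Its positive root is Eq.~(\ref{Eh}), which proves (i).

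The slope of $E_+$ increases from $1-F$ to $F$, so $E_+-\gamma b_z$ has one stationary point $b_0$. By the Hellmann-Feynman theorem, the weight $p$ of $|F,F\rangle$ at that point obeys $Fp-(F-1)(1-p)=\gamma$. This is the $p$ defined above, and the eigenvector is
\begin{equation}
\chi_0=\sqrt p\,|F,F\rangle+\sqrt{1-p}\,|F-1,F-1\rangle .
\label{chi}
\end{equation}
The two components have magnetic moments of opposite sign. This is why the force can vanish while the level stays nondegenerate. The eigenvalue equations read
\begin{equation}
E_+-Fb_0=\frac w\tau,\qquad E_+-\Delta+(F-1)b_0=w\tau ,
\label{eig}
\end{equation}
and give the stated $b_0$ and $U_0$. They also give
\begin{equation}
n(E_++Fb_0)=2F\Delta+w(2F\tau-1/\tau)>0,
\end{equation}
because $2F\tau^2\ge2(F-1)\ge1$. So $\chi_0$ is the nondegenerate top state at $b_0$. Adding the two equations (\ref{eig}) yields $R_n=w/2s$, and then $\kappa_z=n^2w^2/4R_n^3$ is Eq.~(\ref{kz}).

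A transverse component $b_x$ couples $\chi_0$ only to the pair $k=n-2$. Second-order perturbation theory gives $\kappa_\perp=2\zeta^TN^{-1}\zeta$, where
\begin{equation}
\begin{gathered}
\zeta=\frac1{\sqrt2}\begin{pmatrix}\sqrt{pF}\\-\sqrt{(1-p)(F-1)}\end{pmatrix},\\
N=\begin{pmatrix}w/\tau+b_0&-w\sqrt{1-1/F}\\-w\sqrt{1-1/F}&w\tau-b_0\end{pmatrix}.
\end{gathered}
\end{equation}
The matrix $N$ is $E_+$ minus the block of that pair. It is positive definite, so $\kappa_\perp>0$. Inverting it and using $p=s\tau$, $1-p=s/\tau$ and $w(\tau-1/\tau)=nb_0-\Delta$ gives Eq.~(\ref{kp}). By axial symmetry, the transverse gradient and the mixed second derivatives vanish. We have found a strict local minimum of a convex function, which is therefore its only minimum. The hole is a different point and has energy $(1+\gamma/F)E_h$, so $D>0$. This proves (ii).

To prove (iii) we treat the motion quantum mechanically. Exponentially accurate adiabatic decoupling is known in semiclassical analysis \cite{Martinez,Nenciu}. We borrow its idea of estimating the wave function in classically forbidden parts of phase space, and give a direct proof that allows for the hole and the untrapped levels. Measure energy in $w$, length in $w/\beta$ and time in $1/\omega_0$. Then $i\varepsilon\partial_t\psi=H\psi$, with
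\begin{equation}
H=\tfrac12\hat{\bm\xi}^2+\mathsf h(0)+\sum_{j=1}^3A_j\hat x_j ,\qquad \hat{\bm\xi}=-i\varepsilon\nabla ,
\end{equation}
and constant Hermitian matrices $A_j$. For a phase-space point $X=(\bm x,\bm\xi)$, let $\sigma(X)$ be $H$ with the operators replaced by $\bm x$ and $\bm\xi$. Its top eigenvalue is $\mathcal E(X)=\xi^2/2+U$, with eigenvector $\chi(\bm x)$. Let $|X\rangle$ be the coherent state with variance $\varepsilon/2$ in each coordinate and momentum. The map
\begin{equation}
\psi\mapsto\Psi(X)=(2\pi\varepsilon)^{-3/2}\langle X|\psi\rangle
\label{husimi}
\end{equation}
preserves the norm, and $|\Psi|^2$ is the Husimi distribution. The initial state is $\phi=|X_0\rangle\chi(\bm x_0)$, with $E=\mathcal E(X_0)\le E_1$.

Let $E_2$ be midway between $E_1$ and $U_0+D$. The set $U\le E_2$ is compact and contains no hole, so on it the gap below the top level has a minimum $G>0$. Put $\delta=\min\{(E_2-E_1)/3,\,G/5\}$ and define
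\begin{equation}
\mathcal K=\{\mathcal E\le E+3\delta\},\quad
\mathcal S=\{X\in\mathcal K:\mathcal E\ge E+2\delta\}.
\end{equation}
On $\mathcal K$ all lower eigenvalues of $\sigma$ are at most $E-2\delta$. On the shell $\mathcal S$ we therefore have $\|(\sigma-E)^{-1}\|\le1/2\delta$. We count as lost everything outside the top level or outside the bounded region $\mathcal K$:
\begin{equation}
P_{\rm loss}(t)=1-\int_{\mathcal K}|\chi^\dagger\Psi_t|^2\,dX .
\end{equation}

The first step is to show that the shell is almost empty. Let $\Pi$ be the spectral projector of $H$ on $[E-\delta,E+\delta]$. For $X\in\mathcal K$, write $H=\sigma(X)+Y$, with
\begin{equation}
Y=\sum_j\left[A_j(\hat x_j-x_j)+\xi_j(\hat\xi_j-\xi_j)+\tfrac12(\hat\xi_j-\xi_j)^2\right].
\end{equation}
Let $\mathcal F_\ell$ be the space of states with any spin and at most $\ell$ oscillator quanta above $|X\rangle$. On $\mathcal F_\ell$, the operators $\hat x_j-x_j$ and $\hat\xi_j-\xi_j$ have norm at most $\sqrt{2\varepsilon(\ell+1)}$. So $Y$ maps $\mathcal F_\ell$ into $\mathcal F_{\ell+2}$ with norm at most
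\begin{equation}
y_\ell=L\sqrt{2\varepsilon(\ell+2)}+3\varepsilon(\ell+2),
\end{equation}
where $L$ is the maximum of $\sum_j(\|A_j\|+|\xi_j|)$ on $\mathcal E\le E_2$.

Let $r_\ell\le1$ be the norm of $\Pi$ restricted to $\mathcal F_\ell$. For $X\in\mathcal S$ and a unit vector $\varphi\in\mathcal F_\ell$, the vector $\varphi'=(\sigma-E)^{-1}\varphi$ lies in $\mathcal F_\ell$ and has norm at most $1/2\delta$. Apply $\Pi$ to the identity $\varphi=(H-E)\varphi'-Y\varphi'$. Since $\|\Pi(H-E)\varphi'\|\le\delta\|\Pi\varphi'\|$, we obtain
\begin{equation}
r_\ell\le\frac{r_\ell}2+\frac{y_\ell}{2\delta}r_{\ell+2},
\quad\text{so}\quad r_\ell\le\frac{y_\ell}{\delta}r_{\ell+2}.
\end{equation}
Define $c>0$ by $L\sqrt{2c}+3c=\delta/e$. Then $y_\ell/\delta\le1/e$ as long as $\ell+2\le c/\varepsilon$. Iterating $\lfloor c/2\varepsilon\rfloor$ times gives $r_0\le e^{1-c/2\varepsilon}$. Every $\psi=\Pi\psi$ of norm at most one thus obeys
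\begin{equation}
|\Psi(X)|^2\le(2\pi\varepsilon)^{-3}e^{2-c/\varepsilon},\qquad X\in\mathcal S .
\label{shell}
\end{equation}

The second step bounds the flux through the shell. Take a smooth $0\le f\le1$, equal to 1 for $\mathcal E\le E+2\delta$ and to 0 outside $\mathcal K$. Write $\mathrm{Op}(f)=(2\pi\varepsilon)^{-3}\int f|X\rangle\langle X|\,dX$. Gaussian integration by parts gives
\begin{align}
[\hat x_j,\mathrm{Op}(f)]&=i\varepsilon\,\mathrm{Op}(\partial_{\xi_j}f),\nonumber\\
[\hat\xi_j,\mathrm{Op}(f)]&=-i\varepsilon\,\mathrm{Op}(\partial_{x_j}f),\\
\{\hat\xi_j,\mathrm{Op}(f)\}&=\mathrm{Op}(2\xi_jf-\varepsilon\,\partial_{\xi_j}f),\nonumber
\end{align}
where the braces denote the anticommutator. It follows that
\begin{equation}
\begin{gathered}
\frac{d}{dt}\int f|\Psi|^2dX=\int\Psi^\dagger J\Psi\,dX,\\
J=\sum_j\left(\xi_j\partial_{x_j}f-A_j\partial_{\xi_j}f-\tfrac\varepsilon2\partial_{x_j}\partial_{\xi_j}f\right).
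\end{gathered}
\end{equation}
The matrix $J$ is bounded and vanishes outside $\mathcal S$. The evolution preserves the range of $\Pi$, so by Eq.~(\ref{shell}) the flux is $O(\varepsilon^{-3}e^{-c/\varepsilon})$ at all times for states in that range.

The last step applies this to $\phi$. We have $\|(H-E)\phi\|=\|Y\phi\|=O(\sqrt\varepsilon)$, and hence $\|(1-\Pi)\phi\|=O(\sqrt\varepsilon)$. Both norms are conserved. The Husimi distribution of $\phi$ is a Gaussian of width $\sqrt\varepsilon$, and $f=1$ on a fixed ball around its center. So $\int(1-f)|\Psi_0|^2dX=O(\varepsilon)$. Splitting $\phi$ into $\Pi\phi$ and $(1-\Pi)\phi$ and using the triangle inequality, we find
\begin{equation}
\int(1-f)|\Psi_t|^2dX=O(\varepsilon+t\varepsilon^{-3}e^{-c/\varepsilon}).
\end{equation}
This bounds the probability outside $\mathcal K$. Inside $\mathcal K$ we use
\begin{equation}
(\sigma-E)\langle X|\psi_t\rangle=\langle X|(H-E)\psi_t\rangle-\langle X|Y\psi_t\rangle .
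\end{equation}
The last term is a finite sum of overlaps of $\psi_t$ with displaced number states, with coefficients $O(\sqrt\varepsilon)$. Each such family of states resolves the identity, just as in Eq.~(\ref{husimi}). Hence $\int_{\mathcal K}|(\sigma-E)\Psi_t|^2dX=O(\varepsilon)$. The lower eigenvalues of $\sigma$ are at least $2\delta$ away from $E$, so their total weight in $\mathcal K$ is $O(\varepsilon)$. All constants are uniform in $X_0$, and (iii) is proved.

By linearity, Eq.~(\ref{loss}) also holds for any mixture of such packets, such as an ideal thermal cloud truncated at $E_1$. Its first term does not grow with time. The exponent in the second term is proportional to $B_1^{3/2}/B'$.

\begin{table}[b]
\caption{The MPQ trap for $^{87}$Rb with $\Delta=w$ and an axial gradient of 200 G/cm, including gravity. $G_0$ is the gap to the next level at the minimum, from Eq.~(\ref{axis}).}
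\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
$w/2\pi\hbar$ (MHz) & 2 & 0.5\\
\hline
$B_1$ (G) & 1.65 & 0.41\\
$D/k_B$ ($\mu$K) & 97 & 24\\
$\omega_\perp/2\pi$ (Hz) & 53 & 107\\
$\omega_z/2\pi$ (Hz) & 154 & 307\\
$G_0/2\pi\hbar$ (MHz) & 0.42 & 0.10\\
$\varepsilon$ & $2.7\times10^{-5}$ & $2.1\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

For $^{87}$Rb at an axial gradient of 200 G/cm, we have $\gamma=0.153$ and $p=0.384$. The choice $\Delta=w$ gives $b_0=0.175w$, $D=1.01w$, $\kappa_\perp=1.00/w$ and $\kappa_z=2.07/w$. Two settings are listed in Table~\ref{tab}. The frequencies are comparable to the 60, 233 and 119 Hz of each well in Ref.~\cite{Zhang}, and the gap at the minimum exceeds $\hbar\omega_z$ more than 300 times. The hole is less than 0.2 mm from the field zero. A field of wavelength 4.4 cm is nearly uniform over this distance.

The trap needs no fine adjustment. A uniform stray field translates it rigidly, whereas 0.3 G moves the zero of an OPQ trap with this gradient radially by a full 30 $\mu$m waist. An error in the polarization adds a constant matrix of some norm $\eta$ to $\mathsf h$. The potential stays convex, and by Weyl's inequality no hole can appear where the gap was larger than $2\eta$. The proof of (iii) uses only the gap and the linearity of $\mathsf h$, so for a given $E_1$ it survives a sufficiently small error.

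The number of holes cannot be reduced. For any constant dressing matrix, the top eigenvector on a large sphere is close to the stretched state, whose Chern number has magnitude $2F$. It cannot extend without degeneracy to the interior \cite{Bruno}, so at least one hole is present.

Nor could a uniform shift within the $F=1$ level, which was used in Ref.~\cite{Zhang}, do the job by itself. For a single level with matrix $Q+\bm b\cdot\bm F$ and no gravity, some constant $Q$ lifts all holes above the minimum if and only if $F\ge3/2$. For $F=1/2$, $Q$ only moves the zero. For $F=1$, in the Cartesian basis $\bm b\cdot\bm F$ is the general imaginary Hermitian matrix. A translation and a rotation therefore make $Q$ diagonal, with entries $q_1\ge q_2\ge q_3$. Then $U\ge q_1$ everywhere, and there is a hole with $U=q_1$ on the first axis, at $b^2=(q_1-q_2)(q_1-q_3)$. For $F\ge3/2$, take $Q=q|\alpha\rangle\langle\alpha|$ with $q>0$ and $|\alpha\rangle=(|F\rangle+|{-F}\rangle)/\sqrt2$. At the origin the top level is simple and stationary, with curvatures $F/q$, $F/q$ and $2F^2/q$. By convexity the origin is the only minimum.

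We now turn to the characteristic behaviors of the gas. At low temperature $T$, the peak PSD of $N_a$ classical atoms is $N_a\hbar^3\omega_\perp^2\omega_z/(k_BT)^3$. At a given gradient it is proportional to $\kappa_\perp\sqrt{\kappa_z}$. The natural benchmark is the TOP trap \cite{Petrich}, which also adds only a uniform field. With a rotating bias $b_T$, in the units of $\bm b$, its averaged potential has $\kappa_z=2\kappa_\perp=F/b_T$. Its circle of field zeros lies at the height $D=(4/\pi-1)Fb_T$. For $F=2$, $\gamma=0$ and $\Delta=w$, we obtain
\begin{equation}
(\kappa_\perp D,\ \kappa_zD)=
\begin{cases}(0.546,\ 1.093)&\text{TOP},\\(0.900,\ 1.517)&\text{MPQ}.\end{cases}
\end{equation}
At equal gradient and hole height, the PSD in the MPQ trap is thus larger by a factor 1.94, and there is no orbiting micromotion. This compares the depths reached as $\varepsilon\to0$. The levels that cross at our hole differ by $2F$ units of angular momentum, so they are coupled only at order $2F$ in the transverse field. The gap $G$ is therefore small well before the hole is reached. At finite $\varepsilon$ the usable depth is less than $D$, and the advantage is smaller.

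The plug can also shrink with the cloud. Equation~(\ref{model}) is homogeneous of degree one in $(\bm b,w,\Delta)$. If $w$ and $\Delta$ are lowered in proportion to $T$, the effective volume $\int e^{-(U-U_0)/k_BT}d^3r$ is exactly proportional to $T^3$. The elastic collision rate then scales as $N_aT^{-5/2}$, as in a bare quadrupole, while $D/k_BT$ stays fixed. A TOP trap with a ramped bias shares this property. With a fixed optical plug the trap becomes harmonic at low $T$, and the rate scales only as $N_aT^{-1}$.

Below the transition there is one condensate. In the harmonic approximation the ideal-gas condensate fraction is $1-(T/T_c)^3$, with $k_BT_c=0.94\hbar(\omega_\perp^2\omega_zN_a)^{1/3}$ \cite{Dalfovo}. For the second setting of Table~\ref{tab} and $N_a=10^6$, this gives $T_c=0.69\ \mu$K, so that $D=35k_BT_c$. A condensate of $1.2\times10^5$ atoms with scattering length $100a_0$ has a Thomas-Fermi chemical potential of $2\pi\hbar\times3.1$ kHz. This is 3\% of $G_0$, so the harmonic approximation is appropriate. Since no second cloud is present, the usual scaling solution \cite{Castin} applies to the expansion. The radii grow by factors $\lambda_\perp$ and $\lambda_z$, with
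\begin{equation}
\ddot\lambda_\perp=\frac{\omega_\perp^2}{\lambda_\perp^3\lambda_z},\qquad
\ddot\lambda_z=\frac{\omega_z^2}{\lambda_\perp^2\lambda_z^2},
\end{equation}
and Eqs.~(\ref{kz}) and (\ref{kp}) fix $\omega_z/\omega_\perp=2.88$ for both settings.

The scheme has two costs, for which we have only estimates. The first is the microwave hardware. A resonator of mode volume $V$ and quality factor $Q_r$ dissipates about $\omega B_1^2V/\mu_0Q_r$. For $V=30$ cm$^3$ and $Q_r=5000$, the two settings need about 6 W and 0.35 W, and the resonator restricts the optical access. The second is inelastic collisions of dressed atoms \cite{Moerdijk,Owens}, which Eq.~(\ref{loss}) does not include. Rubidium is favorable because its singlet and triplet scattering lengths are close \cite{Burke}. If the scattering lengths of the pair states built from Eq.~(\ref{chi}) span a range $\delta a$, the Born estimate of the rate constant on the axis is at most $2\pi(\delta a)^2v$, where $v$ is the largest outgoing relative speed. In the second setting $v\approx19$ cm/s. Assuming $\delta a=3a_0$ gives $3\times10^{-14}$ cm$^3$/s, about 400 times less than the elastic rate constant at $T_c$. This could limit a dense condensate to a fraction of a second, so it should be transferred to a dipole trap for storage. We have not modeled the evaporation and do not predict a final atom number.

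In conclusion, a uniform microwave field can take the place of the focused plug laser. Throughout the window (\ref{window}) it turns the quadrupole into a static, convex trap with one minimum and one raised hole, and it needs neither centering nor gravity. The hole height and the trapping frequencies are known exactly, and the single-atom Majorana loss rate is exponentially small at every energy below the hole. The constants in that bound are not optimized and do not give a numerical lifetime. A coupled-channel calculation of the dressed collisions and an experimental test are the next steps.

\begin{thebibliography}{99}
\bibitem{Anderson} M. H. Anderson \emph{et al.}, Science \textbf{269}, 198 (1995).
\bibitem{Davis} K. B. Davis \emph{et al.}, Phys. Rev. Lett. \textbf{75}, 3969 (1995).
\bibitem{Petrich} W. Petrich, M. H. Anderson, J. R. Ensher, and E. A. Cornell, Phys. Rev. Lett. \textbf{74}, 3352 (1995).
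\bibitem{Esslinger} T. Esslinger, I. Bloch, and T. W. H\"ansch, Phys. Rev. A \textbf{58}, R2664 (1998).
\bibitem{Lin} Y.-J. Lin \emph{et al.}, Phys. Rev. A \textbf{79}, 063631 (2009).
\bibitem{Naik} D. S. Naik and C. Raman, Phys. Rev. A \textbf{71}, 033617 (2005).
\bibitem{Heo} M.-S. Heo, J.-y. Choi, and Y.-i. Shin, Phys. Rev. A \textbf{83}, 013622 (2011).
\bibitem{Dubessy} R. Dubessy \emph{et al.}, Phys. Rev. A \textbf{85}, 013643 (2012).
\bibitem{Kim} K. Kim, S. Huh, K. Kwon, and J.-y. Choi, arXiv:1905.03555.
\bibitem{Zhang} D.-F. Zhang, T.-Y. Gao, L.-R. Kong, K. Li, and K.-J. Jiang, arXiv:1605.07695.
\bibitem{Morizot} O. Morizot \emph{et al.}, arXiv:0709.2841.
\bibitem{Perrin} H. Perrin and B. M. Garraway, arXiv:1706.08063.
\bibitem{Agosta} C. C. Agosta, I. F. Silvera, H. T. C. Stoof, and B. J. Verhaar, Phys. Rev. Lett. \textbf{62}, 2361 (1989).
\bibitem{Spreeuw} R. J. C. Spreeuw \emph{et al.}, Phys. Rev. Lett. \textbf{72}, 3162 (1994).
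\bibitem{Garg} E. Ke\c{c}ecio\u{g}lu and A. Garg, arXiv:cond-mat/0003319.
\bibitem{Bruno} P. Bruno, Phys. Rev. Lett. \textbf{96}, 117208 (2006).
\bibitem{Martinez} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis} (Springer, New York, 2002).
\bibitem{Nenciu} G. Nenciu and V. Sordoni, J. Math. Phys. \textbf{45}, 3676 (2004).
\bibitem{Dalfovo} F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).
\bibitem{Castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
\bibitem{Moerdijk} A. J. Moerdijk, B. J. Verhaar, and T. M. Nagtegaal, Phys. Rev. A \textbf{53}, 4343 (1996).
\bibitem{Owens} D. J. Owens and J. M. Hutson, Phys. Rev. A \textbf{96}, 042707 (2017).
\bibitem{Burke} J. P. Burke, J. L. Bohn, B. D. Esry, and C. H. Greene, Phys. Rev. A \textbf{55}, R2511 (1997).
\end{thebibliography}

\end{document}
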